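# Arbitrarily many stripe solids of hard-core bosons with short-range tilted dipolar interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core bosons on the square lattice with a tilted dipolar interaction cut off at finite range. For a cutoff at next-nearest neighbors, Wu and Tu found competing solids with $2\times2$ and $3\times3$ unit cells, and expected larger cells to require a longer range. We prove that the hopping $t$ alone produces arbitrarily large cells. At azimuth $\phi=\pi/4$ and $1/3<\sin^2\theta<2/3$, for every $n\ge4$ and all sufficiently small $t$, there is a stripe solid of density exactly $1/n$. Its plateau has width proportional to $t^{2(n-3)}$, with an explicit coefficient. A similar sequence occurs at $\phi=0$, at intermediate azimuths and for longer cutoffs. We also show that a solid of density $2/5$ separates the $1/3$ solid from the checkerboard, and that the condensate density vanishes faster than any power of $t$. The results hold in the thermodynamic limit, with no assumption on the unit cell.

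## I. Introduction

Dipolar atoms in an optical lattice form crystals whose pattern changes with the direction of polarization. Wu and Tu [1] studied hard-core bosons with the interaction cut off at next-nearest neighbors. Using mean-field and tensor-network states at $\phi=\pi/4$, they found a checkerboard, diagonal stripes of density $1/3$ and $2/3$, and a diagonal supersolid. They described the phase diagram as a competition between $2\times2$ and $3\times3$ cells, and attributed larger cells to the omitted tail of the interaction.

Later work has mostly concerned that tail. Quantum Monte Carlo finds diagonal solids at several fillings [2] and stripes of several widths at half filling [3]. Period-four stripes have been imaged with erbium atoms, in a study that also simulated the truncated model at half filling [4]. The many plateaus of the untruncated interaction are already present without hopping, because the tail acts at every distance [5].

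Here we show that the truncated model has an unbounded number of solids for a different reason. Attraction along one direction binds the bosons into lines. Two lines beyond the range of the interaction have no classical coupling, but virtual excursions of their bosons make them repel. We compute the leading repulsion at every distance and prove that it selects true ground states.

The idea that fluctuations split a degenerate point into long-period phases goes back to Fisher and Selke [6]. The closest quantum analogue is the sequence found by Harris, Micheletti and Yeomans in a $1/S$ expansion of a three-dimensional magnet [7]. Repulsion between quantum stripes was studied numerically in Ref. [8]. Rigorous methods for selecting phases at a given perturbative order were developed in Refs. [9,10], and we follow their strategy. We know of no earlier derivation of the sequence below, or of the $2/5$ solid, in this model.

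Section II.A defines the model and states a criterion for a solid phase. Section II.B proves the sequence, and Section II.C treats $\phi=\pi/4$ at all fillings. Section III discusses the scope of the results. The appendices prove the criterion.

## II. Results

### A. Dipolar Bose-Hubbard Hamiltonian

On $\mathbb Z^2$ we consider

$$
H=-tT+\sum_{\{x,y\}}V(x-y)n_xn_y-\mu N,\qquad T=\sum_{\langle x,y\rangle}(b_x^\dagger b_y+\mathrm{H.c.}),\tag{1}
$$

where $t>0$ and $V$ is even and of finite range. In units of the dipolar strength, the model of Ref. [1] has

$$
V(1,0)=1-3\sin^2\theta\cos^2\phi,\qquad V(0,1)=1-3\sin^2\theta\sin^2\phi,
$$
$$
V(1,\pm1)=\frac{1-\frac32\sin^2\theta\,(1\pm\sin2\phi)}{2\sqrt2}.\tag{2}
$$

Stripes run along $e=(1,1)$ or $e=(1,0)$. The transverse coordinate is $d(x)=x_1-x_2$ or $d(x)=x_2$, respectively. A *word* $w\in\{0,1\}^{\mathbb Z}$ denotes the configuration $n_x=w_{d(x)}$. A *line* is a filled layer of constant $d$, and a *gap* is the difference in $d$ between consecutive lines.

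By a ground state we mean a translation-invariant state that minimizes the energy per site. This includes every translation-averaged limit of ground states on tori. Let $\sigma$ be a word of minimal period $p$. We say that $H$ is *in the solid phase* $\sigma$ if:

1. The ground state is unique and is the equal mixture of $p$ translates $\omega_q$ of a periodic state.
2. $|\omega_q(n_x)-\sigma_{d(x)+q}|\le1/10$, and the mean density is exactly that of $\sigma$.
3. Truncated correlations in $\omega_q$ decay exponentially, and $\omega_q(b_x)=0$.

Such a phase has crystalline long-range order and no condensate.

Write $\mu=\mu_*+\delta$ and $H=H_0-tT-\delta N$. We will choose $\mu_*$ so that the following condition holds.

**(S)** Up to a constant, $H_0=\sum_xh_x$. The $h_x\ge0$ are translates of one local function of the occupations, $h_x=0$ forces $n_x=n_{x+e}$, and some configuration has all $h_x=0$.

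The zero-energy configurations are then words, which we call *admissible*. No finite number of hops connects two of them, so each has a nondegenerate Rayleigh–Schrödinger series in $t$. Only even orders occur, since the lattice is bipartite.

Fix an order $K$. Appendix A shows that the series through order $K$ is a sum of terms $z(w,d)$, each depending on a bounded window of letters around $d$. For $w$ of period $|w|$, put

$$
E(w)=\sum_{d=1}^{|w|}\,[z(w,d)-\delta w_d].
$$

**Proposition 1.** *Assume (S). Let $\sigma$ be admissible with minimal period $p$, and let $f=E(\sigma)/p$. Let $m(w)$ count the positions $d$ in a period of $w$ at which $w_d\dots w_{d+p}$ is not a subword of $\sigma$. For every $K\ge1$ and $\kappa>0$ there are $t_0,\delta_0>0$ with the following property. If $t<t_0$, $|\delta|\le\delta_0$ and*

$$
E(w)-f|w|\ge\kappa\,t^K m(w)\tag{3}
$$

*for all periodic admissible $w$, then $H$ is in the solid phase $\sigma$.*

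Throughout, constants may depend on $V$, $K$ and $\sigma$, but not on $t$, $\delta$ or $w$.

### B. One attractive direction

We make the following assumption.

**(A)** $V(e)<0$, $V\le0$ on all multiples of $e$, and $V\ge0$ elsewhere. The values of $|d(x)|$ for which $V(x)>0$ are exactly $1,\dots,r$, with $r\ge1$.

Up to lattice symmetries, Eq. (2) satisfies (A) whenever one of its four couplings is negative and the other three are positive. For $1/3<\sin^2\theta<2/3$ this includes $\phi=\pi/4$, with $r=2$, and $\phi=0$, with $r=1$. Any longer square or circular cutoff also satisfies (A) at $\phi=\pi/4$ when $\sin^2\theta$ is slightly above $1/3$, because only multiples of $(1,1)$ are then attractive.

Let $\mu_c(t)$ be the supremum of the chemical potentials at which the density is zero.

**Theorem 1.** *Assume (A), and define $u_g>0$ by Eq. (8) below. For every $n\ge r+2$ there are $t_n,C_n>0$ such that, for $t<t_n$, $H$ is in the solid phase $10^{n-1}$ (one line in every $n$ layers) whenever*

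$$
(n+1)u_n\,t^{2(n-r)}(1+C_nt^2)\le\mu-\mu_c\le n\,u_{n-1}t^{2(n-r-1)}(1-C_nt^2).\tag{4}
$$

*For $n=r+1$ the same holds with the upper bound replaced by a positive constant.*

Consecutive intervals meet up to a relative error $O(t^2)$. The plateau of density $1/n$ therefore has width

$$
n\,u_{n-1}\,t^{2(n-r-1)}\,[1+O(t^2)],\qquad n\ge r+2,\tag{5}
$$

and the number of distinct solids diverges as $t\to0$.

To prove the theorem, take $\mu_*=\sum_{j\ge1}V(je)$. Then

$$
H_0=\frac12\sum_x\sum_{j\ge1}|V(je)|(n_x-n_{x+je})^2+\sum_{\{x,y\}:\,d(x)\ne d(y)}V(x-y)n_xn_y.\tag{6}
$$

Condition (S) holds, and the admissible words are those whose gaps all exceed $r$.

#### 1. Repulsion between lines

For a finite admissible set $\Gamma$ of lines, let $\mathcal E(\Gamma)$ be the perturbation series for its energy per unit length. It is computed on a cylinder whose circumference is large compared with the order considered. Define

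$$
\Phi(\Gamma)=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}\mathcal E(\Gamma'),\qquad\text{so that}\qquad \mathcal E(\Gamma)=\sum_{\Gamma'\subset\Gamma}\Phi(\Gamma').
$$

Moving one boson of an isolated line from $0$ to a site $x$ with $d(x)\ge1$ costs

$$
\epsilon(x)=\sum_{j\ne0}[V(x-je)-V(je)]\ge2|V(e)|.
$$

Define amplitudes by $A(0)=1$, by $A=0$ on the rest of the layer $d=0$, and by

$$
A(x)=\frac1{\epsilon(x)}\sum_{|x'-x|=1,\ d(x')=d(x)-1}A(x').\tag{7}
$$

With $F(E,W)=EW/(E+W)$ and $\bar V=\sum_{d(z)=r}V(z)$, put

$$
\begin{aligned}
u_g={}&2\sum_{d(x)=g-r}A(x)^2F(\epsilon(x),\bar V)\\
&+\sum_{\substack{d(x),\,d(y)\ge1\\ d(x)+d(y)=g-r}}\ \sum_{d(z)=r}A(x)^2A(y)^2F\big(\epsilon(x)+\epsilon(y),V(z)\big).
\end{aligned}\tag{8}
$$

The sums are finite, all terms are nonnegative, and the first sum is positive.

**Lemma 2.** *If $\Gamma$ has gaps $g_1,\dots,g_k$ with $k\ge1$, then $\Phi(\Gamma)$ has no terms of order less than $2\sum_j(g_j-r)$. For two lines,*

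$$
\Phi(\{0,g\})=u_g\,t^{2(g-r)}+O(t^{2(g-r)+2}).
$$

*Proof.* Give the hops across the cut between layers $s$ and $s+1$ their own amplitude $t_s$. Every $\mathcal E$ is even in $t_s$, as one sees by changing the sign of $b_x$ for $d(x)>s$.

Suppose a monomial of $\Phi(\Gamma)$ omits two cuts $s<s'$ in the same gap, and set $t_s=t_{s'}=0$. No boson can then enter the layers $s+1,\dots,s'$, so the monomial also omits all cuts in between. If $s'-s\ge r$, the bosons on the two sides cannot interact. In that case $\mathcal E$ is additive between the two sides, and $\Phi(\Gamma)$ vanishes.

Hence the omitted cuts of each gap form an interval of at most $r$ cuts. Every other cut of the gap appears at least squared. This proves the first claim.

For two lines, a monomial of degree $2(g-r)$ therefore contains the first $k$ and the last $k'$ cuts of the gap, each squared, with $k+k'=g-r$. To find its coefficient, set all other hopping amplitudes to zero. The Hamiltonian becomes $H_L+H_R+W$, where $W\ge0$ is the interaction between layers $k$ and $k+r$. Let $\Psi=\Psi_L\otimes\Psi_R$ and $\Psi_W$ be the perturbative eigenvectors without and with $W$. Their eigenvalue equations give the energy shift

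$$
\Delta E=\frac{\langle\Psi,W\Psi_W\rangle}{\langle\Psi,\Psi_W\rangle}.
$$

Reaching a configuration $\xi$ with $W(\xi)>0$ takes at least $g-r$ hops. With exactly that many, one boson of the left line has moved $k$ layers and one boson of the right line has moved $k'$ layers. Call their displacements $x$ and $-y$. To lowest order, Eq. (7) and inversion symmetry give $\Psi(\xi)=t^{g-r}A(x)A(y)$.

All earlier configurations on these paths have $W=0$, so $W$ changes only the last energy denominator. Thus

$$
\Psi_W(\xi)=\Psi(\xi)\,\frac{E(\xi)}{E(\xi)+W(\xi)},
$$

where $E(\xi)$ is the sum of the displacement costs. Each such $\xi$ contributes $\Psi(\xi)^2F(E(\xi),W(\xi))$ to $\Delta E$.

If $k=0$ or $k'=0$, the displaced boson faces an intact line and $W=\bar V$. Otherwise $W=V(z)$, where $z$ joins the two displaced bosons. Summing over $\xi$ and $k$, per unit length, gives Eq. (8). ∎

#### 2. Plateaus

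*Proof of Theorem 1.* Take $K=2(n-r)+2$. Let $\mu^{(K)}$ be $\mu_*$ plus the energy of one line through order $K$, and put $\zeta=\mu-\mu^{(K)}$. We first prove Eq. (4) with $\zeta$ in place of $\mu-\mu_c$.

Consider a nonempty periodic admissible word, and let $g_j$ be the gap to the right of its $j$th line. Let $U_j$ be the sum, through order $K$, of all $\Phi(\Gamma)$ with $|\Gamma|\ge2$ whose leftmost line is $j$. Then $E(w)=\sum_j(U_j-\zeta)$.

By Lemma 2, $U_j$ depends only on lines within a bounded distance. Every $\Gamma$ other than the adjacent pair is of higher order than that pair, so

$$
U_j=u_{g_j}t^{2(g_j-r)}[1+O(t^2)]\quad\text{if }2(g_j-r)\le K,\qquad U_j=0\quad\text{otherwise}.
$$

In particular $U_j\ge0$ for small $t$. Let $U$ be the value of $U_j$ in $\sigma=10^{n-1}$. Then $f=(U-\zeta)/n$, and

$$
E(w)-f|w|=\sum_jc_j,\qquad c_j=U_j-U+(g_j-n)\frac{\zeta-U}{n}.
$$

Let $C'$ be any prescribed constant. Choose $C_n$ large and then $t$ small. There are four cases.

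- If $g_j>n$, then $c_j\ge(g_j-n)[\zeta-(n+1)U]/n\ge C'(g_j-n)t^K$, by the lower bound in Eq. (4).
- If $g_j=n-1$, then $c_j\ge U_j-U-\zeta/n\ge C't^K$, by the upper bound.
- If $g_j<n-1$, then $U_j$ exceeds $\zeta$ and $U$ by a factor of order at least $t^{-2}$, so $c_j\ge C't^K$.
- If $g_j=n$, then $c_j=U_j-U=O(t^K)$. This vanishes unless a gap different from $n$ lies within a bounded distance.

For large $C'$ the first three cases absorb the fourth, and $\sum_jc_j\ge t^K\sum_j|g_j-n|$. Since $m(w)\le C\sum_j|g_j-n|$, Eq. (3) holds. It also holds for the empty word, because $-f\ge U$. Proposition 1 now gives the solid. For $n=r+1$ the second and third cases do not occur, so only $|\delta|\le\delta_0$ limits $\zeta$ from above.

It remains to locate $\mu_c$. At $\zeta=-t^K$ every line costs at least $t^K$, so Proposition 1 applies to the empty word. The density is monotone in $\mu$, which gives $\mu_c\ge\mu^{(K)}-t^K$. On the other hand, the solid $10^n$ exists at some $\mu=\mu^{(K)}+O(t^K)$. Hence $\mu_c=\mu^{(K)}+O(t^K)$, and enlarging $C_n$ absorbs the difference. ∎

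### C. $\phi=\pi/4$

We now take Eq. (2) with $\phi=\pi/4$ and $1/3<\sin^2\theta<2/3$. Label the couplings by their transverse distance:

$$
J_0=\frac{3\sin^2\theta-1}{2\sqrt2},\qquad J_1=1-\tfrac32\sin^2\theta,\qquad J_2=\frac1{2\sqrt2}.
$$

All three are positive, and $-J_0$ is the attraction along the lines. We have $J_1=J_2$ at $\theta\approx0.716$. Put $D=J_1+2J_0$. Then $\mu_c=-J_0-4t^2/D+O(t^4)$, and Eq. (8) gives

$$
u_3=\frac{4J_2}{D(D+J_2)},\qquad
u_4=\frac{2J_2}{D^2(2J_0+J_2)}\Big(\frac2{J_0}+\frac1{J_0+J_2}\Big)+\frac{8J_2}{D^3(2D+J_2)}.
$$

At $\theta=0.8$, the leading widths of the $1/4$ and $1/5$ plateaus are about $9.6\,t^2$ and $195\,t^4$.

The particle-hole transformation reflects $\mu$ about $\mu_s=2J_1+J_2-J_0$, so it suffices to consider $\mu\le\mu_s$.

#### 1. Classical limit

Each plaquette contains two right triangles with hypotenuse along $(1,-1)$. Let $\Theta_\triangle$ equal $1$ if the three corners have the same occupation, and $0$ otherwise. For corners $x,y,z$,

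$$
\Theta_\triangle=1-n_x-n_y-n_z+n_xn_y+n_yn_z+n_xn_z .
$$

Each site lies in six triangles. Each nearest-neighbor bond and each $(1,-1)$ bond lies in two. For $\mu_*=3J-J_0$ with $0\le J\le\min(J_1,J_2)$, we therefore have, up to a constant,

$$
H_0=\frac J2\sum_\triangle\Theta_\triangle+(J_1-J)\sum_{\langle x,y\rangle}n_xn_y+(J_2-J)\sum_xn_xn_{x+(1,-1)}+\frac{J_0}2\sum_x(n_x-n_{x+e})^2.\tag{9}
$$

This has the form (S). Put $\mu_1=3\min(J_1,J_2)-J_0$.

- For $-J_0<\mu_*<\mu_1$, the only admissible word up to shifts is $100$.
- At $\mu_*=\mu_1$ with $J_1>J_2$, the admissible words are all sequences of gaps $2$ and $3$.
- At $\mu_*=\mu_1$ with $J_1<J_2$, they are all sequences of the blocks $100$ and $1100$.
- For $\mu_1<\mu_*\le\mu_s$, $H_0$ is a convex combination of Eq. (9) at $\mu_1$ and its particle-hole image. Only $10$ remains if $J_1>J_2$, and only $1100$ if $J_1<J_2$.

For $\mu_*<-J_0$ we add a positive multiple of $N$ to Eq. (9) with $J=0$. Thus (S) holds at every chemical potential.

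#### 2. Competing solids

Put $P=D+2(J_1-J_2)$ and define

$$
e_{22}=-\frac4P,\qquad e_{33}=-\frac4{D+J_2},\qquad e_{23}=-\frac2D-\frac2{P+J_2},\qquad e_B=-\frac4{2J_0+2J_2-J_1},
$$
$$
s_1=6e_{23}-5e_{33},\qquad s_2=5e_{22}-4e_{23},\qquad s_3=\tfrac32e_B-2e_{33}.
$$

**Theorem 3.** *Let $J_1\ne J_2$. There is a $C$ such that, for small $t$, $H$ is in the solid phases listed below. Each interval is to be shortened by $Ct^4$ at every endpoint other than $\mu_s$.*

| Case | Interval of $\mu$ | Word | Density |
|---|---|---|---|
| $J_1>J_2$ | $[\mu_c+4u_3t^2,\ \mu_1+s_1t^2]$ | $100$ | $1/3$ |
| | $[\mu_1+s_1t^2,\ \mu_1+s_2t^2]$ | $10100$ | $2/5$ |
| | $[\mu_1+s_2t^2,\ \mu_s]$ | $10$ | $1/2$ |
| $J_1<J_2$ | $[\mu_c+4u_3t^2,\ \mu_1+s_3t^2]$ | $100$ | $1/3$ |
| | $[\mu_1+s_3t^2,\ \mu_s]$ | $1100$ | $1/2$ |

*For $J_1>J_2$ the $2/5$ plateau is always present, since*

$$
s_2-s_1=20J_2\left[\frac1{D(D+J_2)}-\frac1{P(P+J_2)}\right]>0.\tag{10}
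$$

*Proof.* Theorem 1 covers a fixed neighborhood of $-J_0$. Where the admissible word is unique, Eq. (3) holds trivially. By compactness, it remains to treat a fixed neighborhood of $\mu_*=\mu_1$. Take $K=4$.

If $w_d=1$ and $w_{d+1}=0$, a boson on layer $d$ has two possible hops to layer $d+1$. Each costs

$$
D+(2J_1-J_2)w_{d+2}+J_2w_{d+3}+(J_2-2J_1)w_{d-1}-J_2w_{d-2}.\tag{11}
$$

Hops to the left follow by reflection.

Suppose $J_1>J_2$. By Eq. (11), a line between gaps $g$ and $g'$ has second-order energy $e_{gg'}t^2$, with $e_{32}=e_{23}$. A periodic gap sequence is a closed walk on the set $\{2,3\}$. It decomposes into the cycles $(3)$, $(23)$ and $(2)$, whose energies per site through second order are

$$
\frac{e_{33}t^2-\delta}3,\qquad\frac{2(e_{23}t^2-\delta)}5,\qquad\frac{e_{22}t^2-\delta}2 .
$$

The first two cross at $\delta=s_1t^2$, and the last two at $\delta=s_2t^2$. Moreover $s_2-s_1=5(e_{22}+e_{33}-2e_{23})$, which is Eq. (10). It is positive because $P>D$.

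In each shortened interval, the listed cycle lies below the other two by at least $Ct^4/15$ per site. The number of other cycles in $w$ is at least a constant times $m(w)$. The fourth-order terms change $E(w)-f|w|$ by $O(t^4m(w))$, since each maximal stretch that agrees with $\sigma$ contributes only $O(t^4)$. Hence Eq. (3) holds for large $C$.

Suppose $J_1<J_2$. By Eq. (11), the blocks $100$ and $1100$ have second-order energies $e_{33}t^2$ and $e_Bt^2$, whatever their neighbors. Their energies per site are $(e_{33}t^2-\delta)/3$ and $(e_Bt^2-2\delta)/4$, which cross at $\delta=s_3t^2$. The same argument applies, with blocks in place of cycles. ∎

#### 3. Condensate density

The next bound also covers the windows between the plateaus, and the case $J_1=J_2$.

**Theorem 4.** *For every $k$ and every bounded interval of $\mu$, there are $C,t_0>0$ such that all ground states with $t<t_0$ satisfy*

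$$
\limsup_{|x-y|\to\infty}|\omega(b_x^\dagger b_y)|\le Ct^k .
$$

*Proof.* Condition (S) holds at every $\mu_*$, so by compactness we may assume that $|\delta|$ is small. We use Appendix A with $K=2k$ and $\gamma=0$, taking for $f$ the least energy per site among periodic admissible words. Write $\omega=\omega'\circ\mathcal U$.

By Eqs. (A1), (A2) and (A3), the energy per site of $\omega'$ is at least $f+\frac12\omega'(h_y)-Ct^{K+1}$. A minimizing word, used as a trial state, has energy at most $f+Ct^{K+1}$. Hence $\omega'(h_y)\le Ct^{K+1}$.

We have $\mathcal U(b_y)=B_y+O(t^{K+1})$, where $B_y$ is local and removes one boson. Let $\Pi_y$ project on the configurations in which some $h$ is positive in a large fixed box around $y$. Then $\omega'(\Pi_y)\le Ct^{K+1}$.

Two configurations that are constant along $e$ in that box, and agree outside the support of $B_y$, are equal. Thus $(1-\Pi_y)B_y(1-\Pi_y)=0$, and

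$$
B_y=\Pi_yB_y+(1-\Pi_y)B_y\Pi_y .
$$

For distant $x$, $B_x$ commutes with $\Pi_y$. The Cauchy–Schwarz inequality then gives $|\omega'(B_x^\dagger B_y)|\le C\,\omega'(\Pi_y)^{1/2}\le Ct^k$. ∎

## III. Discussion

At strong coupling, the competition between two unit cells found in Ref. [1] is part of a larger phase diagram. For $\theta=0.7$ the solids appear, with increasing $\mu$, at densities

$$
\dots,\ \tfrac16,\ \tfrac15,\ \tfrac14,\ \tfrac13,\ \tfrac25,\ \tfrac12 ,
$$

where the first entries require smaller and smaller $t$. Their particle-hole images follow. The plateaus at $2/5$ and at $1/n$ for $n\ge4$ have zero width at $t=0$, so they are created entirely by quantum fluctuations. In particular, the direct transition from the $1/3$ solid to the checkerboard does not persist to small $t$.

For $\theta=0.8$, the $1/3$ and $2/3$ solids are separated by the period-four solid. That pattern is classical and known [2–4]. Theorem 3 adds a proof of its stability in this model and locates its boundary.

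The results have three limitations.

- The thresholds $t_n$ are not explicit and depend on $n$. We have not shown that infinitely many plateaus occur at one fixed $t$.
- We have not resolved the narrow windows between the plateaus. They may contain first-order transitions or further solids.
- Theorem 4 is asymptotic. It does not decide whether the supersolid reported near $t\approx0.1$ in Ref. [1] is stable.

Simulations of the truncated model should test that supersolid against cells of period four and five.

## Appendix A: Effective Hamiltonian

**Unitary transformation.** We use the local construction of Ref. [9]. Since $H_0$ is classical and of finite range, a local operator $O$ splits into finitely many local parts $O^{(\nu)}$ with $[H_0,O^{(\nu)}]=\nu O^{(\nu)}$.

Let $S=\sum_{k\le K}t^kS_k$ and $\mathcal U(O)=e^SOe^{-S}$. The coefficient of $t^k$ in $\mathcal U(H_0-tT)$ is $[S_k,H_0]+\sum_xY_{k,x}$, where the $Y_{k,x}$ are local, self-adjoint and determined by $S_1,\dots,S_{k-1}$. Choose

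$$
S_k=\sum_x\sum_{\nu\ne0}Y^{(\nu)}_{k,x}/\nu,\qquad Z_x=\sum_{k\le K}t^kY^{(0)}_{k,x}.
$$

Then $S$ is anti-Hermitian, $Z_x$ commutes with $H_0$, and

$$
\mathcal U(H)=H_0-\delta N+\sum_xZ_x+\sum_XR_X .
$$

All terms conserve $N$ and are translation covariant.

In the commutator series, the terms of order $t^k$ have connected supports of at most $Ck$ sites and total norm at most $C^k$ per site. Indeed, the $C^jj!$ terms of a $j$-fold commutator come with a factor $1/j!$. For any fixed $a$ and small enough $t$, it follows that

$$
\sum_{X\ni0}e^{a|X|}\|R_X\|\le C_a\,t^{K+1}.\tag{A1}
$$

The same estimate shows that $\mathcal U$ maps local operators to operators with exponentially small tails, and that $\mathcal U(n_x)=n_x+O(t)$. The map $\omega'\mapsto\omega'\circ\mathcal U$ preserves the density and is a bijection from the ground states of $\mathcal U(H)$ to those of $H$. It therefore suffices to study $\mathcal U(H)$.

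**Clean sites.** Call $x$ *clean* in a configuration if all $h_y$ vanish in a large fixed box around $x$. By compactness, we can choose this box so that the configuration agrees with an admissible word $w$ on any prescribed smaller box.

If $x$ is clean, $Z_x$ acts diagonally. To see this, note that $Z_x$ conserves $H_0$, so every configuration it produces also has all nearby $h_y=0$. Such a configuration is constant along $e$ and unchanged outside the support of $Z_x$, so it equals the original one.

Call the eigenvalue $z(w,d(x))$. The vector $e^{-S}|w\rangle$ solves the eigenvalue equation through order $K$, and its order-$k$ part lies within $k$ hops of $w$. Hence the sum of the $z$ is the Rayleigh–Schrödinger energy.

**Local form of Eq. (3).** Form a finite directed graph whose edges are admissible windows of a fixed large length. Each edge leads from its prefix to its suffix. Closed walks are then the periodic admissible words.

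Call an edge *bad* if it is not a subword of $\sigma$. The number of bad edges in $w$ is at most $Cm(w)$. By Eq. (3), the edge weights

$$
z-\delta w_d-f-\gamma\mathbf 1_{\rm bad}
$$

have no negative cycle when $\gamma=\kappa't^K$ with a small constant $\kappa'>0$. The same is true with $\gamma=0$ if $f$ is the least cycle mean, as in Theorem 4.

Let $\psi(v)$ be the least weight of a walk ending at the vertex $v$, allowing the empty walk. Then $\psi=O(t+|\delta|)$, and

$$
\chi:=z-\delta w_d-f+\psi(\text{prefix})-\psi(\text{suffix})\ge\gamma\mathbf 1_{\rm bad}.
$$

The sum of $\chi$ along $\sigma$ is zero, so $\chi$ vanishes on every edge of $\sigma$.

Define diagonal operators $\chi_x$ and $\psi_x$ by the values of $\chi$ and $\psi(\text{prefix})$ when $x$ is clean, and by zero otherwise. Fix a lattice vector $v$ with $d(v)=1$, and define $Q_x$ by

$$
Z_x-\delta n_x-f=\chi_x+\psi_{x+v}-\psi_x+Q_x .
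$$

The $\psi$ terms telescope. With $G_x=h_x+\chi_x$ we obtain

$$
\mathcal U(H)=\sum_x(f+G_x+Q_x)+\sum_XR_X.\tag{A2}
$$

The operator $Q_x$ is self-adjoint and has norm $O(t+|\delta|)$. It annihilates configurations in which $x$ and $x+v$ are clean. For every finite set $I$ and every vector, this gives

$$
\sum_{x\in I}|\langle Q_x\rangle|\le\eta\sum_{y\ \mathrm{near}\ I}\langle h_y\rangle,\qquad\eta=C(t+|\delta|).\tag{A3}
$$

Under Eq. (3) and for small $t$, $G_x$ vanishes on $\sigma$ and is either zero or at least $\gamma$. If $G$ vanishes on a large box, the configuration agrees with a translate $\sigma^q$ on a smaller box.

## Appendix B: Thermodynamic limit

We now prove Proposition 1. The contour method is that of quantum Pirogov–Sinai theory [11,12], and the treatment of $Q_x$ adapts an idea of Yarotsky [13].

We use the Kotecký–Preiss theorem [14] in the following form. Consider mutually excluding connected sets $Y$ of lattice cells, with at most $C^k$ of size $k$ through any cell and with complex weights bounded by $e^{-\lambda|Y|}$. If $\lambda$ is large, the logarithm of their partition function is an absolutely convergent sum over clusters. The clusters of total size at least $k$ through a given cell contribute at most $e^{-\lambda k/2}$ in absolute value.

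**Time slices.** Drop the constant $f$, and denote the perturbations $Q_x$ and $R_X$ by $V_i$, with supports $X_i$. Take the support of $Q_x$ to include those of the $h_y$ in Eq. (A3). Freeze the configuration outside a square $\Lambda$ to $\sigma^q$, and keep the $V_i$ with $X_i\subset\Lambda$. Call the result $H_\Lambda$.

Set $\tau=t^{-K-1/2}$. As $t\to0$ we have $\tau\gamma\to\infty$, while $\tau$ times the sum in Eq. (A1) tends to zero. Inclusion–exclusion and Cauchy's formula give $e^{-\tau H_\Lambda}=\sum_IT_I$, where

$$
T_I=\oint\prod_{i\in I}\frac{dz_i}{2\pi \mathrm i\,z_i(z_i-1)}\ \exp\Big[-\tau\Big(\sum_xG_x+\sum_{i\in I}z_iV_i\Big)\Big].
$$

Let $I^+$ be the set of $x$ for which the support of $G_x$ meets some $X_i$ with $i\in I$. The terms $G_x$ with $x\notin I^+$ commute with everything else and factor out. The remaining operator $\tilde T_I$ factorizes over separated groups of perturbations.

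Integrate over $|z_i|=1/\eta$ for $Q_x$, and over $|z_i|=1/(\tau\|R_X\|)$ for $R_X$. By Eq. (A3), the Hermitian part of $\sum_{x\in I^+}G_x+\sum_xz_xQ_x$ is nonnegative. The norm of the exponential is thus at most $\mathrm e$ to the power of the number of $R$ terms, where $\mathrm e$ is Euler's number. Therefore

$$
\|\tilde T_I\|\le\prod_{i\in I}\varpi_i,\qquad\varpi_i=2\eta\ \text{ for }Q_x,\qquad\varpi_i=6\tau\|R_X\|\ \text{ for }R_X.\tag{B1}
$$

**Contours.** Expand $\mathcal Z=\operatorname{Tr}e^{-M\tau H_\Lambda}$ in sets $I_s$ and occupation configurations $\xi_s$, with $s\in\mathbb Z_M$. Mark the cell $(x,s)$ if $x\in I_s^+$ or $G_x(\xi_s)>0$. Surround each marked cell by a spatial box of large fixed radius. The connected components of the union are the *contours*, where cells are adjacent if all their coordinates differ by at most one.

Around every remaining cell, $\xi_s$ and $\xi_{s+1}$ agree with one translate of $\sigma$, which labels the cell. Adjacent labels agree. As usual [11], each component of the complement of a contour carries one label, and we include these labels in the contour. The trace becomes a sum, over families with matching labels, of products of contour weights $W(Y)$. The weights are translation covariant except at the boundary of $\Lambda$.

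If a contour contains $k$ marked cells outside the sets $I_s^+$, then $|Y|\le C_1(k+\sum_i|X_i|)$, where the sum runs over its perturbations. Each of those $k$ cells carries a factor at most $e^{-\tau\gamma}$. There are at most $4^{|Y|}$ choices of occupations. For $\tau\gamma\ge\lambda C_1$, Eq. (B1) therefore gives

$$
e^{\lambda|Y|}|W(Y)|\le4^{|Y|}\exp\Big(|Y|\sum_{i:\,X_i\ni0}\varpi_i\,e^{\lambda C_1|X_i|}\Big).
$$

For any fixed $\lambda$, the last sum is below $1$ when $t$ and $|\delta|$ are small. Thus $|W(Y)|\le e^{-(\lambda-3)|Y|}$.

**Convergence.** Let $\mathcal Z_q(\Omega)$ be the contour sum in a region $\Omega$ with exterior label $q$. Let $\operatorname{Int}_{q'}Y$ be the part of the interior of $Y$ with label $q'$. Summing over the interiors of the outermost contours and iterating [15] writes $\mathcal Z_q$ as a gas of nonadjacent contours with exterior label $q$ and weights

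$$
\tilde W(Y)=W(Y)\prod_{q'}\frac{\mathcal Z_{q'}(\operatorname{Int}_{q'}Y)}{\mathcal Z_q(\operatorname{Int}_{q'}Y)} .
$$

We claim that $|\tilde W(Y)|\le e^{-(\lambda-4)|Y|}$, and use induction on the enclosed volume. Interiors stay away from the boundary of $\Lambda$. By translation covariance, $\mathcal Z_{q'}(\Omega)=\mathcal Z_q(\Omega')$, where $\Omega'$ is a shift of $\Omega$ by fewer than $p$ sites.

The induction hypothesis gives convergent expansions for $\log\mathcal Z_q(\Omega)$ and $\log\mathcal Z_q(\Omega')$. They differ only by clusters that come within a bounded distance of $Y$. The logarithm of the product of ratios is therefore at most $Ce^{-(\lambda-4)/2}|Y|\le|Y|$ in absolute value. This proves the claim.

**Correlations.** Insert factors $1+zO$ between time slices, with $O$ local and $|z|\,\|O\|$ exponentially small in the size of its support. Each insertion acts as one more perturbation. It changes the logarithms of the ratios above by less than a constant, so the induction persists.

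Derivatives of $\log\mathcal Z$ with respect to $z$ express expectations and truncated correlations as sums over clusters that touch or surround the insertions. Hence the limits $M\to\infty$ and $\Lambda\to\mathbb Z^2$ exist, and boundary effects decay exponentially.

The limiting states $\omega'_q$ are periodic, are translates of one another, and cluster exponentially. The value $\omega'_q(n_x)$ is arbitrarily close to $\sigma^q_x$ for small $t$ and $|\delta|$. Their average $\bar\omega'$ minimizes the energy per site, because the finite-volume states do so up to boundary terms.

**Density.** At fixed $\Lambda$, only clusters of size comparable to $M$ or larger feel the periodicity in time. Hence $\log\mathcal Z=-M\tau E_\Lambda+o(1)$ as $M\to\infty$, and $H_\Lambda$ has a nondegenerate ground state.

This remains true when all $V_i$ are multiplied by any $s\in[0,1]$. The particle number of the ground state is then an integer that depends continuously on $s$. It therefore equals its value at $s=0$, which is that of $\sigma^q$. So $\omega'_q$ has exactly the density of $\sigma$, and it is gauge invariant.

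**Uniqueness.** Add $s\sum_xO_x$ to $\mathcal U(H)$, where the $O_x$ are the translates of any local self-adjoint $O$. For small $|s|$ the expansion still converges. It gives a ground state $\bar\omega'_s$ whose local expectations are continuous in $s$.

Let $\omega'$ be any ground state at $s=0$. Comparing the energies of the two states gives $s\,\bar\omega'_s(O)\le s\,\omega'(O)$ for both signs of $s$. Letting $s\to0$ yields $\omega'(O)=\bar\omega'(O)$.

Composing with $\mathcal U$ now gives the three properties of a solid phase. ∎
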